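\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\val}{val}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}

\title{Gap majorization and a Schur--Horn Theorem\\ for self-adjoint operators,\\ bounded or unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Schur--Horn theorem describes the sequences that occur as the diagonal of an operator in some orthonormal basis. We prove one for every self-adjoint operator, bounded or unbounded, on a real or complex separable Hilbert space.

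The criterion is a single relation, which we call gap majorization. It extends the theorem of Loreaux--Weiss on positive compact operators and the recent characterizations of Bownik--Jasper and Zhao for compact and bounded operators. The proof is independent of these results.

For unbounded operators, Kadison's integer and the kernel summability condition impose no restriction: a sequence is a diagonal exactly when the spectral multiplicity measure is a sum of probability measures with the prescribed means. The diagonals then form a convex set. We also show that being a diagonal is a transitive relation.
\end{abstract}

\section{Introduction}

The possible diagonals of a self-adjoint matrix are governed by majorization. For $d,\lambda\in\R^n$ one writes $d\prec\lambda$ if the two vectors have the same sum and, for each $m$, the $m$ largest entries of $d$ have sum at most that of the $m$ largest entries of $\lambda$. Given equal sums, this is equivalent to
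\[ \sum_i(\lambda_i-x)_+-\sum_i(d_i-x)_+\ge0\qquad(x\in\R). \]

\begin{theorem}[Classical Schur--Horn Theorem \cite{Sc,Ho}]\label{SH}
A self-adjoint operator on $\R^n$ or $\mathbb C^n$ with eigenvalue list $\lambda$ has diagonal $d$ in some orthonormal basis if and only if $d\prec\lambda$.
\end{theorem}

In infinite dimensions both sums above may diverge. We show that a substitute for their difference still decides which sequences are diagonals.

\paragraph{Basic notation.}
Let $A$ be a self-adjoint operator, possibly unbounded, with spectral measure $P$, on a real or complex separable Hilbert space $H$. Unless stated otherwise, $H$ is infinite dimensional and $d$ is an infinite real sequence. The \emph{value} of a unit vector $u\in\dom A$ is $\val u=\langle Au,u\rangle$. The set $\D(A)$ of \emph{diagonals} consists of the value sequences of orthonormal bases contained in $\dom A$. For Borel sets $S$ put
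\[ \nu(S)=\Tr P(S),\qquad \mu(S)=|\{i: d_i\in S\}|, \]
so that $\Tr f(A)=\int f\,d\nu\in[0,\infty]$ for $f\ge0$. Let $\Sigma$ be the essential spectrum of $A$, with $+\infty$ adjoined if $A$ is unbounded above and $-\infty$ adjoined if $A$ is unbounded below.

Sequences are identified with their reindexings, and $\oplus$ denotes concatenation. A sequence \emph{clusters} at $c$ if every neighborhood of $c$ contains infinitely many of its entries. We write $t_\pm=\max(\pm t,0)$. The \emph{mirror image} of a statement is the same statement for $-A$ and $-d$.

\paragraph{Recent history.}
Kadison \cite{Ka} characterized the diagonals of projections. Besides Theorem~\ref{SH}, the only earlier theorem on diagonals that we use is the following part of his result.

\begin{theorem}[{\cite[Theorem 15]{Ka}}]\label{Kad}
If $(c_i)$ is a diagonal of a projection and the sums $\sum_{c_i<1/2}c_i$ and $\sum_{c_i\ge1/2}(1-c_i)$ are finite, then their difference is an integer.
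\end{theorem}

Kaftal and Weiss \cite{KW} treated positive compact operators with zero kernel. Loreaux and Weiss \cite{LW} treated those with infinite dimensional kernel and conjectured an answer for finite dimensional kernel. M\"uller and Tomilov \cite{MT} found a sufficient condition of Blaschke type for noncompact bounded operators. Bownik and Jasper \cite{BJ1,BJ2} then reduced the bounded case, by a family of algorithms that includes a recursive pruning procedure, to kernel problems for three classes of operators.

Those problems have now been solved. Bownik and Jasper \cite{BJ3} and Zhao \cite{Z} settled the compact one; the answer requires a summability condition absent from the conjecture in \cite{LW}. Zhao also gives tests for the two noncompact classes, and combines them with the reductions in \cite{BJ2} to cover all bounded self-adjoint operators. For unbounded operators, the only characterization we know is that of Bownik, Jasper and Siudeja \cite{BJS}, which assumes that the essential spectrum is empty.

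\paragraph{Main contribution.}
We remove both boundedness and all assumptions on the spectrum. For $x<y<z$ write $y=\omega x+(1-\omega)z$, and define the tent function
\[ \Lambda(t)=\Lambda_{xyz}(t)=\omega(t-x)_++(1-\omega)(t-z)_+-(t-y)_+ . \]
It is positive on $(x,z)$ and zero elsewhere.

\begin{definition}
A \emph{gap function} for $(A,d)$ is a lower semicontinuous $\delta:\R\to[0,\infty]$ such that, for all $x<y<z$, the following hold in $[0,\infty]$:
\begin{align}
\Tr(A-x)_\pm&=\sum_i(d_i-x)_\pm+\delta(x),\tag{R$_\pm$}\\
\Tr\Lambda(A)+\delta(y)&=\sum_i\Lambda(d_i)+\omega\delta(x)+(1-\omega)\delta(z).\tag{T}
\end{align}
\end{definition}

This extends the Lebesgue majorization functions of \cite{BJ1,BJ2}. Suppose $\delta$ is finite on an open interval disjoint from $\Sigma$. Then (T) shows that, on this interval, $\mu$ is locally finite and $\delta$ is piecewise linear with $\delta''=\nu-\mu$.

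\begin{definition}
At a zero $c$ of $\delta$, the \emph{capacity} $\kappa_\pm(c)$ is the supremum of the integers $j\ge0$ for which
\begin{equation}\label{dini}
\sum_{m=0}^\infty\ \sup_{2^{-m-1}<t\le2^{-m}}\Big(j-\frac{\delta(c\pm t)}t\Big)_+<\infty .
\end{equation}
Put $\kappa^0_+(c)=\kappa_+(c)$ if $\nu((c,c+\epsilon))=0$ for some $\epsilon>0$, and $\kappa^0_+(c)=0$ otherwise. Define $\kappa_-^0(c)$ by the mirror image.
\end{definition}

\begin{definition}
A gap function $\delta$ is \emph{admissible} if it satisfies the following two conditions.
\begin{itemize}
\item[(I)] Its slopes are integers on every open interval disjoint from $\Sigma$ on which it is finite.
\item[(K)] With $Z=\delta^{-1}(0)$, the space $P(Z)H$ is spanned by eigenvectors, and for each $c\in Z$
\[ \mu\{c\}+\kappa^0_-(c)+\kappa^0_+(c)\ \le\ \dim\ker(A-c)\ \le\ \mu\{c\}+\kappa_-(c)+\kappa_+(c). \]
\end{itemize}
We say that $d$ is \emph{gap majorized} by $A$ if $(A,d)$ has an admissible gap function.
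\end{definition}

\begin{theorem}\label{main}
For every self-adjoint operator $A$, one has $d\in\D(A)$ if and only if $d$ is gap majorized by $A$.
\end{theorem}

If $A$ is positive and compact of infinite rank, then (R$_\pm$) determines $\delta$. The criterion becomes majorization in the sense of \cite{LW}, together with $\mu\{0\}\le\dim\ker A\le\mu\{0\}+\kappa_+(0)$. Here \eqref{dini} plays the role of the summability conditions of \cite{BJ3,Z}. In general it suffices to test one explicit function when $A$ is unbounded, and an explicit family with at most two integer and two real parameters when $A$ is bounded (Remark~\ref{explicit}).

For unbounded operators the answer has a much simpler form.

\begin{theorem}\label{main2}
Suppose that $A$ is unbounded or has uncountable spectrum. Then $d\in\D(A)$ if and only if $\nu=\sum_i\nu_i$ for some probability measures $\nu_i$ with means $d_i$. In particular, $\D(A)$ is convex.
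\end{theorem}

For bounded operators, Theorem~\ref{main} is a uniform formulation, with an independent proof, of an answer already available from \cite{BJ1,BJ2,BJ3,Z}. To our knowledge, the unbounded case beyond \cite{BJS}, Theorem~\ref{main2}, and the general transitivity statement in Corollary~\ref{trans} are new.

\section{Gap majorization (sufficiency)}

We use the diagonal-to-diagonal method of \cite{BJS,BJ1}. For bounded sequences, write $\lambda\to d$ if every bounded self-adjoint operator with diagonal $\lambda$ also has diagonal $d$. This relation is transitive. By passing to compressions, one sees that it is preserved under arbitrary concatenations.

Theorem~\ref{SH} gives $\lambda\to d$ for finite sequences with $d\prec\lambda$. For instance, two entries may be moved toward each other with their sum fixed. A concatenation of such finite steps is a \emph{block move}. Block moves use only finite linear combinations of basis vectors, so they also apply to unbounded operators.

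For a pair $\lambda,d$ put $\gamma(x)=\sum(\lambda_i-x)_+-\sum(d_i-x)_+$ whenever the first sum is finite. If both sequences are nonincreasing, then
\begin{equation}\label{Dn}
D_n:=\sum_{i\le n}(\lambda_i-d_i)\ge\gamma(\lambda_n).
\end{equation}

Our first lemma adapts the orthogonal matrix of \cite[Example 6.11]{KW}, which is applied to an eigenbasis in \cite[Theorem 3.4]{BJ3}, to an arbitrary basis.

\begin{lemma}\label{chain}
Let $\theta_n\in[0,1]$ be summable, let $t_n\to t$, and suppose $t_n=(1-\theta_n)t_{n+1}+\theta_n\lambda_n$ for all $n\ge1$. Then
$(t)\oplus\lambda\to(t_1)\oplus(\lambda_n+t_{n+1}-t_n)_{n\ge1}$.
\end{lemma}

\begin{proof}
Let $v,u_1,u_2,\dots$ be an orthonormal basis with values $t,\lambda_1,\lambda_2,\dots$. For $(s_n)$ in the compact space $\prod[-\sqrt{\theta_n},\sqrt{\theta_n}]$ put $c_n=\sqrt{1-s_n^2}$ and
\[ v_n=\Big(\prod_{l\ge n}c_l\Big)v+\sum_{j\ge n}s_j\Big(\prod_{n\le l<j}c_l\Big)u_j,\qquad e_n=s_nv_{n+1}-c_nu_n. \]
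The $v_n$ are unit vectors that depend continuously on $(s_j)$. They satisfy $v_n=c_nv_{n+1}+s_nu_n$ and $v_n\to v$. Since $v_1,e_1,\dots,e_n$ is an orthonormal basis of the span of $u_1,\dots,u_n,v_{n+1}$, the vectors $v_1,e_1,e_2,\dots$ form an orthonormal basis.

Consider the equations $\val v_n=(1-\theta_n)\val v_{n+1}+\theta_n\lambda_n$. With $s_j$ fixed for $j>n$, the right side is the average of the left side over $s_n=\pm\sqrt{\theta_n}$, so some $s_n$ solves the $n$th equation. Working downward solves any finite number of the equations, and compactness solves all of them. Then $|\val v_n-t_n|$ is nondecreasing and tends to zero, so $\val v_n=t_n$. Taking the trace on the span of $v_{n+1},u_n$ gives the value of $e_n$.
\end{proof}

We call the following consequence, and its mirror image, a \emph{transfer}:
\begin{equation}\label{transfer}
\lambda_n\le d_n,\quad s=\sum(d_n-\lambda_n),\quad t-s>\sup d\quad\Longrightarrow\quad (t)\oplus\lambda\to(t-s)\oplus d .
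\end{equation}
To obtain it, take $t_n=t-\sum_{j\ge n}(d_j-\lambda_j)$ and $\theta_n=(d_n-\lambda_n)/(t_{n+1}-\lambda_n)$. For finite sequences, successive two-entry moves suffice.

Parts (a) and (b) of the next lemma go back to \cite{BJS} and to \cite{KW}, \cite[Proposition 8.3]{BJ1}, respectively. We include a short common proof.

\begin{lemma}\label{mono}
Let $\lambda,d$ be nonincreasing infinite sequences with $D_n\ge0$ for all $n$.
\begin{itemize}
\item[(a)] If both tend to $-\infty$, then $d$ is obtained from $\lambda$ by two block moves.
\item[(b)] If both tend to $0$ and $\sum\lambda_n=\sum d_n$, then $\lambda\to d$.
\item[(c)] If both tend to $0$, $0\le s\le\liminf D_n$ and $\sum\lambda_n=s+\sum d_n$, then $\lambda\to d+r$ for some $r\ge0$ with $\sum r_n=s$ and $r_1=\min(s,\inf_n D_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider (a), or (b) with $\lambda$ strictly positive. Fix $m\ge0$, and let $\bar\lambda$ be the mean of $\lambda_{m+1},\dots,\lambda_M$. Replacing these entries by $\bar\lambda$ makes some $D_n$ with $m<n\le M$ negative once $M$ is large. Indeed, in (a) we have $\bar\lambda\to-\infty$. In (b) we have $\bar\lambda\to0$, while $\sum_{i\le n}d_i>\sum_{i\le m}\lambda_i$ for some $n$.

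Move these entries linearly toward $\bar\lambda$, stopping as soon as one such $D_n$ vanishes. The $D_n$ with $n\le m$ or $n\ge M$ do not change. Repeat with $M$ in place of $m$. After this block move, all $D_n$ are nonnegative and infinitely many vanish. A second block move, between consecutive zeros, yields $d$.

In (b), suppose instead that $\lambda_m$ is the last positive entry; the case $\lambda=0$ is trivial. Take $N>m$ with $\sum_{n>N}d_n<\lambda_m/2$. A transfer from $\lambda_m$ changes the zeros in positions $n>N$ into $d_n$. The first $N$ entries then majorize $(d_1,\dots,d_N)$.

For (c), put $X_0=0$, $X_n=\min(s,\inf_{m\ge n}D_m)$ and $r_n=X_n-X_{n-1}$. The partial sums of $\lambda-d-r$ are $D_n-X_n\ge0$. If $n>1$ and $r_n>0$, then $D_{n-1}=X_{n-1}$. Cut both sequences just before each such $n$. On every piece $d+r$ is nonincreasing. Theorem~\ref{SH} applies to the finite pieces, and (b) applies to an infinite last piece.
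\end{proof}

When $\lambda$ is an eigenvalue list, the next result is a form of the sufficiency theorems in \cite{LW,BJ3,Z}. Note that \eqref{dini} implies $\liminf_{t\downarrow0}\delta(c\pm t)/t\ge j$. A capacity is infinite exactly when this quotient tends to $\infty$.

\begin{proposition}\label{oneside}
Let $\lambda\ge0$ and $d>0$ be infinite null sequences with equal sums and with $\gamma\ge0$ on $(0,\infty)$. Suppose the number $k$ of zeros of $\lambda$ is at most $\kappa_+(0)$, computed for $\gamma$. Then $\lambda\to d$.
\end{proposition}

\begin{proof}
If $k=0$ or $\lambda$ has finite support, use \eqref{Dn} and Lemma~\ref{mono}(b). Otherwise let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive entries.

\emph{Case 1: $k\ge2$.} Replacing a pair $(0,l)$ by $(l/2,l/2)$ lowers $\gamma(t)$ by $\min(t,l-t)_+$. If $k=\infty$, choose entries $l_1>l_2>\cdots$ with $\gamma(t)\ge jt$ on $(0,l_j]$, and pair them with the zeros. This removes all zeros and keeps $\gamma\ge0$. If $k$ is finite, then $\gamma(t)\ge(k-1)t$ near $0$. Removing $k-1$ zeros by means of small entries keeps $\gamma\ge0$, and lowers $\gamma(t)$ by exactly $(k-1)t$ near $0$. This reduces the problem to Case 2.

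\emph{Case 2: $k=1$.} Let $\epsilon_m$ be the terms of \eqref{dini} for $j=1$, and put
\[ h(t)=t^2+\sum_{m:\,2^{-m-1}<t}2^{-m}\epsilon_m,\qquad t_n=h(\lambda_n). \]
The function $h$ is increasing, $h(t)\ge t-\gamma(t)$ on $(0,1]$, and $h(t)/t\to0$. Also $\sum(t_n-t_{n+1})/\lambda_n\le2\lambda_1+2\sum\epsilon_m$.

Choose $N$ so that $\lambda_N\le1$ and $t_n\le\lambda_n/2$ for $n\ge N$. The numbers $\theta_n=(t_n-t_{n+1})/(\lambda_n-t_{n+1})$, $n\ge N$, lie in $[0,1]$ and are summable. Lemma~\ref{chain} therefore converts $\lambda$, including its zero, into the strictly positive sequence
\[ (\lambda_1,\dots,\lambda_{N-1},\ t_N,\ \lambda_N+t_{N+1}-t_N,\ \lambda_{N+1}+t_{N+2}-t_{N+1},\ \dots). \]
For $n\ge N$ its $n$th partial sum is $\sum_{i<n}\lambda_i+t_n$, and
\[ \sum_{i\le n}d_i-\sum_{i<n}\lambda_i\le\lambda_n-\gamma(\lambda_n)\le t_n . \]
So its partial sums, and hence those of its decreasing rearrangement, dominate those of $d$. The total sums agree, and Lemma~\ref{mono}(b) applies.
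\end{proof}

For $-\infty\le a<b\le\infty$ put
\[ \beta(d)=\sum_{a<d_i<b}\min(1,\,d_i-a,\,b-d_i). \]
For bounded operators, the following lemma and the idea of its proof are due to M\"uller and Tomilov \cite{MT}. The proposition after it has a bounded counterpart in \cite{BJ2}.

\begin{lemma}\label{MTl}
Suppose $\dom A$ contains orthonormal sequences whose values tend to $a$ and to $b$. If all $d_i$ lie in $(a,b)$ and $\beta(d)=\infty$, then $d\in\D(A)$.
\end{lemma}

\begin{proof}
For $x\in(a,b)$, both $P((x,\infty))$ and $P((-\infty,x))$ have infinite rank. Hence there is a unit vector of value $x$ orthogonal to any given finite set.

Suppose finitely many entries of $d$ have been realized by an orthonormal set $F\subset\dom A$, and let $v_0\in\dom A\cap F^\perp$ be a unit vector. We extend $F$ by finitely many vectors, realizing unused entries, so that its span comes arbitrarily close to $v_0$.

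If $d$ is bounded, let $(g_n)$ list the unused entries. Otherwise, by symmetry, assume $d$ is unbounded above, and choose unused entries $\val v_0<g_1<g_2<\cdots$ tending to $\infty$. Given $v_{n-1}$, of value $t_{n-1}$, put
\[ \theta_n=\min\Big(\frac12,\frac{\min(g_n-a,b-g_n)}{4|g_n-t_{n-1}|}\Big),\qquad x_n=g_n+\frac{\theta_n}{1-\theta_n}(g_n-t_{n-1})\in(a,b), \]
with $\theta_n=1/2$ if $g_n=t_{n-1}$. Choose $w_n$ of value $x_n$ orthogonal to $F$, $v_{n-1}$, $Av_{n-1}$ and $f_1,\dots,f_{n-1}$. Define
\[ f_n=\sqrt{\theta_n}\,v_{n-1}+\sqrt{1-\theta_n}\,w_n,\qquad v_n=\sqrt{1-\theta_n}\,v_{n-1}-\sqrt{\theta_n}\,w_n. \]
Then $\val f_n=g_n$, and $t_n$ lies between $t_{n-1}$ and $g_n$. If $d$ is bounded, so is $(t_n)$, and $\beta(d)=\infty$ gives $\sum\theta_n=\infty$. Otherwise $b=\infty$ and $t_0\le t_{n-1}\le g_n$, so $\liminf\theta_n\ge1/4$. In both cases the distance $\prod_{j\le n}\sqrt{1-\theta_j}$ from $v_0$ to the span of $f_1,\dots,f_n$ tends to zero.

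Apply this, with errors tending to zero, to the normalized projections onto $F^\perp$ of the successive terms of a dense sequence in $\dom A$. Between applications, realize the first unused entry. The resulting orthonormal system is complete and has values $d$.
\end{proof}

\begin{proposition}\label{free}
Let $a=\min\Sigma<b=\max\Sigma$ and $\beta(d)=\infty$. Suppose that either all $d_i<b$, or $\gamma(x)=\Tr(A-x)_+-\sum(d_i-x)_+$ is nonnegative for $x>b$ and $\liminf_{x\downarrow b}\gamma(x)>0$. Suppose the mirror image holds at $a$. Then $d\in\D(A)$.
\end{proposition}

\begin{proof}
Fix $c\in(a,b)$. Choose orthonormal sequences $u_n\in P((c,\infty))H$ and $w_n\in P((-\infty,c))H$ of vectors with bounded spectral support, with values tending to $b$ and $a$. If $b$ is finite and infinitely many eigenvalues exceed $b$, take the $u_n$ to be eigenvectors for some of them. If only finitely many do, take $u_n\in P((c,b])H$. For finite $b$, the sum $\sum|\val u_n-b|$ can be made as small as we wish. Choose the $w_n$ symmetrically.

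Suppose some $d_i\ge b$, and translate so that $b=0$. Assume first that there are infinitely many positive eigenvalues. Choose $0<\eta<|c|$ with $\gamma\ge\eta$ on $(0,\eta]$, and arrange that $\sum\val u_n<\eta$. Deleting these eigenvalues leaves $\gamma\ge0$. A transfer using $w_1$ changes the values of $u_2,u_3,\dots$ to zero.

If there are finitely many positive eigenvalues, there is at least one. Make $\sum|\val u_n|$ smaller than the least of them and smaller than $\gamma(0+)$. A transfer from that eigenvalue again changes the values of $u_2,u_3,\dots$ to zero.

In either case we obtain an orthonormal family whose values are infinitely many zeros and a positive sequence $\lambda$. In decreasing order, and padded with zeros if necessary, $\lambda$ has partial sums dominating those of the positive entries of $d$. Apply Lemma~\ref{mono}(c) with $s=\liminf D_n$, and then the moves $(d_n+r_n,0)\to(d_n,r_n)$. This realizes all entries $d_i\ge b$ and leaves infinitely many spare vectors of value $b$.

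If some $d_i\le a$, carry out the mirror construction, which uses $u_1$ in place of $w_1$. The two constructions take place in orthogonal subspaces of some $P([-R,R])H$. Compress $A$ to the orthogonal complement of the vectors realizing the entries outside $(a,b)$. The compression is self-adjoint, being the direct sum of a bounded operator and a spectral part of $A$. The spare vectors, or the untouched $u_n$ and $w_n$, show that Lemma~\ref{MTl} applies to it and to the remaining entries.
\end{proof}

\begin{lemma}\label{spread}
Suppose $d$ clusters at $0$, $\delta\ge0$, and $\delta(x)\to\infty$ as $x\to0$. Then $d$ is obtained by a block move from a sequence $d'$ without zeros that has the following properties. The changed entries form a null sequence in any prescribed neighborhood of $0$, and its positive and negative parts are both nonsummable. Moreover,
\[ \sum(d'_i-x)_\pm\le\sum(d_i-x)_\pm+\delta(x)/2\qquad(\pm x>0). \]
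\end{lemma}

\begin{proof}
Choose large integers $N_1<N_2<\cdots$ with $\delta(x)\ge2j$ for $0<|x|\le1/N_j$. Let $(r_n)$ contain $N_j$ copies of $1/N_j$ for each $j$. Then $\sum r_n=\infty$ and $\sum(r_n-|x|)_+\le\delta(x)/2$ for $x\ne0$. Choose disjoint pairs $(g_n,g'_n)$ of entries of modulus less than $r_n/4$, using all zero entries. Replace them by $(g_n+r_n/2,\ g_n'-r_n/2)$.
\end{proof}

We shall split the problem at the zeros of $\delta$. This is the decoupling of \cite{BJ1,BJ2}, and it needs the following two facts.

\begin{lemma}\label{local}
Suppose $\delta(p)=0$ and \emph{(T)} holds for nodes in $[p,z]$, where $z>p$.
\begin{itemize}
\item[(a)] If \emph{(I)} holds and $\nu((p,p+\epsilon))=0$ for some $\epsilon>0$, then $\delta(p+t)/t\to\kappa_+(p)$. If this limit is finite, the quotient is eventually constant.
\item[(b)] Suppose $A\ge p$ and all $d_i>p$. If the spectrum accumulates at $p$ from the right, or if $\delta(p+t)/t\to\nu\{p\}$, then \emph{(R$_-$)} holds at $z$.
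\end{itemize}
\end{lemma}

\begin{proof}
In (a), condition (T) makes $\delta$ concave just to the right of $p$, so the quotient increases as $t\downarrow0$. If it stays bounded, the slopes are bounded, monotone and integral, and so are eventually constant.

For (b), divide (T) at $p<y<z$ by $1-\omega=(y-p)/(z-p)$, and let $y\downarrow p$. The functions $\Lambda/(1-\omega)$ increase to $(z-t)_+1_{t>p}$. In the first case the left side tends to $\infty=\Tr(A-z)_-$. In the second, the term containing $\delta(y)$ tends to $(z-p)\nu\{p\}$, as required.
\end{proof}

\begin{definition}
Let $-\infty\le p<q\le\infty$. A triple $(A,d,\delta)$ is a \emph{block on $(p,q)$} if:
\begin{itemize}
\item the spectrum of $A$ lies in $[p,q]$, and the entries of $d$ lie in $(p,q)$;
\item $\delta$ is lower semicontinuous, positive on $(p,q)$, and zero elsewhere;
\item (R$_\pm$) and (T) hold for real nodes in $[p,q]$, and (I) holds inside $(p,q)$;
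\item $\nu\{p\}\le\kappa_+(p)$ and $\nu\{q\}\le\kappa_-(q)$ at finite endpoints.
\end{itemize}
Here $H$ may be finite dimensional, and $d$ may be finite unless $(p,q)=\R$.
\end{definition}

\begin{proposition}\label{block}
For every block, $d\in\D(A)$.
\end{proposition}

\begin{proof}
Since $\delta>0$ on $(p,q)$, condition (R$_+$) shows that $q=\infty$ exactly when $A$ is unbounded above. The mirror image holds for $p$. If $\dim H<\infty$, then (R$_\pm$) shows that $d$ is finite, has the same length and sum as the eigenvalue list, and is majorized by it. So Theorem~\ref{SH} applies.

Assume $\dim H=\infty$. At finite endpoints we have $\sum(d_i-p)=\Tr(A-p)$ and $\sum(q-d_i)=\Tr(q-A)$. It follows that $d$ is infinite. Put $a=\min\Sigma$ and $b=\max\Sigma$. By (R$_\pm$), all cluster points of $d$ lie in $[a,b]$. Whenever $A$ is diagonalizable, $\lambda$ denotes its eigenvalue list.

\emph{Case 1: $a=b\in\{p,q\}$.} By symmetry, let $a=b=p$. If $p$ is finite, Proposition~\ref{oneside} gives $\lambda\to d$ after a translation. If $p=-\infty$, use \eqref{Dn} and Lemma~\ref{mono}(a).

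\emph{Case 2: $p<a=b<q$ and $\delta(a)=\infty$.} Translate so that $a=0$. By lower semicontinuity, Lemma~\ref{spread} applies and gives $d'$. For the nonnegative entries of $\lambda$ and the positive entries of $d'$, both sums are infinite and $\gamma\ge\delta/2\to\infty$ at $0$. Proposition~\ref{oneside} applies to them, and its mirror image applies to the negative entries. Thus $\lambda\to d'\to d$.

\emph{Case 3: $a<b$, and either $\beta(d)=\infty$ or $d$ clusters at a finite $c\in\{a,b\}$ with $\delta(c)=\infty$.} If $b=q$, then all $d_i<b$. If $b<q$, then $\gamma=\delta$ on $(b,\infty)$ and $\liminf_{x\downarrow b}\gamma(x)\ge\delta(b)>0$. The same holds at $a$. So Proposition~\ref{free} applies if $\beta(d)=\infty$. Otherwise it applies to the sequence $d'$ given by Lemma~\ref{spread} at $c$, and a block move yields $d$.

\emph{Reduction of the remaining cases.} We claim that $a,b,\delta(a),\delta(b)$ are now finite and that $d$ clusters at both $a$ and $b$. This is clear if $a=b$. If $a<b$, then $\beta(d)<\infty$, so $d$ clusters only at finite points of $\{a,b\}$. Say it clusters at $a$. Then $\delta(a)<\infty$, and (R$_+$) gives $\sum(d_i-a)_+=\infty$. As $\beta(d)<\infty$, the sequence must also cluster at $b$. Hence $b$ and $\delta(b)$ are finite.

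If $a<b$, the right side of (T) at $a<y<b$ is therefore finite. So $\int_{(a,b)}\min(t-a,b-t)\,d\nu<\infty$, and $\delta$ is finite and continuous on $[a,b]$ by dominated convergence. In all remaining cases, then, $\Sigma=\{a,b\}$ and $A$ is bounded and diagonalizable. We prove that $\lambda\to d$.

\emph{Case 4: $p<a\le b<q$.} First we make $\delta$ continuous. By (R$_+$), the sums $\sum(\lambda_i-b)_+$ and $\sum(d_i-b)_+$ converge or diverge together. If they converge, $\delta$ is right continuous at $b$.

If they diverge, arrange the entries above $b$ in decreasing order. By \eqref{Dn} and $d_i<q$, all $D_n$ are positive and $\liminf D_n\ge\delta(b)>0$. Lemma~\ref{mono}(c) replaces these entries of $\lambda$ by $d_n+r_n$, where $\sum r_n=\delta(b)$ and $r_1>0$. Redefine $\delta$ on $(b,\infty)$ by (R$_+$) for the new $\lambda$. It is then right continuous at $b$ and positive on $[b,\sup d]$. Do the same below $a$. Now $\delta$ is continuous on $\R$ and positive on $[p',q']:=[\inf d,\sup d]$.

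Next we pair the entries of $\lambda$ with those of $d$. The entries just treated are already paired, with summable differences. From each such family, release an infinite subfamily whose distances to $\{a,b\}$ are summable. The unpaired entries of each sequence then cluster at both $a$ and $b$, and have summable distances to $\{a,b\}$. If $a=b$, pair them arbitrarily. If $a<b$, fix $c\in(a,b)$ that is not an entry of either sequence. By (I), we can pair them so that the two sets below are finite and
\[ |\{i:\lambda_i<c<d_i\}|-|\{i:d_i<c<\lambda_i\}|=\delta'(c). \]
In both cases $\sum|\lambda_i-d_i|<\infty$.

The continuous function $\tilde\delta(x)=\sum_i[(\lambda_i-x)_+-(d_i-x)_+]$ equals $\delta$ on $[b,\infty)$. If $a<b$, the two functions have the same second derivative on $(a,b)$ and the same slope at $c$. So they agree on $[a,\infty)$. For $x<a$, condition (R$_-$) gives $\tilde\delta(x)=\delta(x)+\sum(\lambda_i-d_i)$. Continuity at $a$ now yields $\sum(\lambda_i-d_i)=0$ and $\tilde\delta=\delta$.

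Since $\delta(p'),\delta(q')>0$, we may assume $\lambda_1>q'$ and $\lambda_2<p'$. Choose $N\ge2$ with
\[ \epsilon:=\sum_{i>N}|\lambda_i-d_i|<\min\Big(\lambda_1-q',\ p'-\lambda_2,\ \tfrac12\min_{[p',q']}\delta\Big). \]
Two transfers, using $\lambda_1$ and $\lambda_2$, change $\lambda_i$ into $d_i$ for all $i>N$. The resulting first $N$ entries have the same sum as $d_1,\dots,d_N$. The function $\gamma$ of this finite pair is within $2\epsilon$ of $\delta$, so it is positive on $[p',q']$. Outside that interval it is automatically nonnegative. Theorem~\ref{SH} completes this case.

\emph{Case 5: $a<b$, and $a=p$ or $b=q$.} By symmetry and translation, let $a=p=0$.

We may assume that $\lambda$ has an entry in $(0,b)$. If it has none, then $\nu\{0\}=\infty$, and so $\delta(t)/t\to\infty$. If $b<q$, choose an entry $l\in[b,q)$. If $b=q$, take $l=q$; then $\nu\{q\}=\infty$ and $\delta(q-t)/t\to\infty$. For small $\eta>0$ we have $\phi(t):=\min(t,\eta,l-t)_+\le\delta(t)/2$. Replacing $(0,l)$ by $(\eta,l-\eta)$ and $\delta$ by $\delta-\phi$ gives a block of the required kind.

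Choose $c\in(0,b)$ above some positive entry of $\lambda$. Write $\lambda=\lambda^0\oplus\lambda^1$, where $\lambda^0$ consists of the entries below $c$. Put $\psi(x)=\sum(\lambda^0_i-x)_+$ and $g=\delta-\psi$ for $x\ge0$. On $(0,c)$ we have $g''=-\mu$, and $g(0)<0<g(c)$. So $g$ has a unique zero $p'$ there, and its right slope at $p'$ is a positive integer $m$.

Let $\rho$ consist of $m$ copies of $p'$. Write $d=d^0\oplus d^1$, where $d^0$ consists of the entries at most $p'$. Then
\[ -g(x)=m(p'-x)+\sum(d_i^0-x)_+\qquad(0\le x\le p'). \]
Thus the function $\gamma$ of the pair $\lambda^0,\ d^0\oplus\rho$ equals $\delta$ on $[0,p']$ and $\psi$ beyond. Proposition~\ref{oneside} gives $\lambda^0\to d^0\oplus\rho$.

Finally, $\diag(\rho\oplus\lambda^1)$, $d^1$ and $g1_{(p',q)}$ form a block on $(p',q)$. Conditions (R$_+$) and (T) follow by subtracting the finite contribution of $\lambda^0$. Condition (R$_-$) follows from Lemma~\ref{local}(b), and the capacity at $p'$ is $m$. This block has essential spectrum $\{b\}$, so Case 1 or Case 4 gives $\rho\oplus\lambda^1\to d^1$. Hence $\lambda\to d$.
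\end{proof}

\begin{theorem}\label{suff}
If $d$ is gap majorized by $A$, then $d\in\D(A)$.
\end{theorem}

\begin{proof}
Let $\delta$ be admissible. For each $c\in Z$, condition (K) provides $k_\pm(c)\in\{0,1,\dots,\infty\}$ with
\[ \kappa_\pm^0(c)\le k_\pm(c)\le\kappa_\pm(c),\qquad \nu\{c\}=\mu\{c\}+k_-(c)+k_+(c). \]
Split $\ker(A-c)$ accordingly, and use the first summand to realize the entries equal to $c$. By \eqref{dini}, $k_+(c)=0$ unless $c$ is the left endpoint of a component of $\R\setminus Z$. The mirror image holds for $k_-(c)$.

To each component $(p,q)$ assign $P((p,q))H$, together with the summands of dimensions $k_+(p)$ and $k_-(q)$ at its finite endpoints. By (K), these spaces and the eigenvectors already used exhaust $H$. The restriction of $A$ to such a space, the entries of $d$ in $(p,q)$, and $\delta1_{(p,q)}$ form a block. Indeed, (T) and (I) are inherited. Condition (R$_-$) is inherited if $p=-\infty$ and follows from Lemma~\ref{local} otherwise; (R$_+$) is symmetric. Apply Proposition~\ref{block} to every component.
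\end{proof}

\section{Gap majorization (necessity)}

A \emph{decomposition} for $(A,d)$ is a family of probability measures $\nu_i$, with finite first moments and means $d_i$, such that $\nu=\sum\nu_i$. An orthonormal basis $(e_i)$ with values $d$ gives the decomposition $\nu_i=\langle P(\cdot)e_i,e_i\rangle$. For any decomposition put
\[ J_i(x)=\int(t-x)_\pm\,d\nu_i-(d_i-x)_\pm=\min\Big(\int(t-x)_+\,d\nu_i,\int(t-x)_-\,d\nu_i\Big),\qquad \delta=\sum_iJ_i. \]
The two choices of sign give the same function $J_i$.

\begin{lemma}\label{decomp}
The function $\delta$ is a gap function. At a zero $c$ of $\delta$, the measure $\nu_i$ is carried by $(-\infty,c]$, $\{c\}$ or $[c,\infty)$ according as $d_i<c$, $d_i=c$ or $d_i>c$. Consequently
\begin{equation}\label{ks}
\nu\{c\}=\mu\{c\}+k_-(c)+k_+(c),\qquad k_\pm(c):=\sum_{\pm(d_i-c)>0}\nu_i\{c\}.
\end{equation}
If also $\nu((c,c+\epsilon))=0$ for some $\epsilon>0$, then $\delta(c+t)/t\to k_+(c)$. In all cases $\kappa^0_\pm(c)\le k_\pm(c)$.
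\end{lemma}

\begin{proof}
Each $J_i$ is continuous and nonnegative, and satisfies (R$_\pm$) and (T) for the measure $\nu_i$ and the single entry $d_i$. Summing proves the first assertion. The second holds because $J_i(c)>0$ exactly when $\nu_i$ charges both sides of $c$. If $\nu((c,c+\epsilon))=0$ and $0<t<\epsilon$, then
\[ \frac{\delta(c+t)}t=\sum_{d_i>c}\min\Big(\nu_i\{c\},\ \frac1t\int(s-c-t)_+\,d\nu_i(s)\Big). \]
This increases to $k_+(c)$ as $t\downarrow0$. The last assertion follows from this limit and its mirror image.
\end{proof}

\begin{theorem}\label{nec}
If the decomposition comes from an orthonormal basis, then $\delta$ is admissible, and each $k_\pm(c)$ is an integer or $\infty$.
\end{theorem}

\begin{proof}
\emph{Condition \emph{(I)}.} Inside an interval as in (I), choose $[x-\epsilon,x+\epsilon]$ free of spectrum and of entries of $d$. The numbers $c_i=\nu_i((x,\infty))$ form a diagonal of a projection, and
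\[ \delta'(x)=\sum_{d_i>x}(1-c_i)-\sum_{d_i<x}c_i . \]
Both sums are at most $\delta(x)/\epsilon$. Hence this partition of the indices differs from that in Theorem~\ref{Kad} in finitely many places. Each such place changes the difference by $\pm1$, so $\delta'(x)$ is an integer.

\emph{Condition \emph{(K)}.} The restriction of $\nu_i$ to $Z$ is carried by the at most two endpoints of the convex hull of its support. Therefore $P(Z)H$ is spanned by eigenvectors. By Lemma~\ref{decomp} and symmetry, it remains to prove $k_+(c)\le\kappa_+(c)$ for $c\in Z$.

Take $c=0$, and let $H_+$ be the closed span of $\{e_i:d_i>0\}$. Lemma~\ref{decomp} gives $P((0,\infty))H\subseteq H_+\subseteq P([0,\infty))H$. So $H_+$ reduces $A$, and $k_+(0)=\dim(H_+\cap\ker A)$. We now work in $H_+$.

Fix a positive integer $j\le k_+(0)$ and a rank $j$ projection $R$ with range in the kernel. Put $B=\min(A,1)$, and let $Q_t$ be the projection onto the closed span of $\{e_i:0<d_i\le t\}$. Then $Q_t\downarrow0$ strongly as $t\downarrow0$. For $0<t\le1$,
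\[ \delta(t)\ge\Tr Q_t(B-t)_+Q_t+\Tr Q_t^\perp(t-B)_+Q_t^\perp . \]
The first term shows that
\begin{equation}\label{bad}
\delta(t)<jt\quad\Longrightarrow\quad\|B^{1/2}Q_t\|^2\le(j+1)t .
\end{equation}
For small $t$ we have $\|Q_tR\|^2\le1/2$. The range projection $R_t$ of $Q_t^\perp R$ then has rank $j$, and $R_t\le2Q_t^\perp RQ_t^\perp$. The second term is at least $\Tr R_t(t-B)$, so
\begin{equation}\label{loss}
jt-\delta(t)\le\Tr R_tB\le2\|B^{1/2}Q_t^\perp R\|_2^2=2\|B^{1/2}Q_tR\|_2^2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

We may assume that infinitely many terms of \eqref{dini} are positive. From each sufficiently small dyadic interval with a positive term, choose a point at which $j-\delta(t)/t$ is at least half that term. List these points as $t_1>t_2>\cdots$, so that $t_l/t_m\le2^{1-(l-m)}$ for $l\ge m$. The numbers $w_l=\|(Q_{t_l}-Q_{t_{l+1}})R\|_2$ satisfy $\sum w_l^2\le j$. Write $Q_{t_m}=\sum_{l\ge m}(Q_{t_l}-Q_{t_{l+1}})$ in \eqref{loss}, and apply \eqref{bad} at each $t_l$. This gives
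\[ \Big(j-\frac{\delta(t_m)}{t_m}\Big)^{1/2}\le2\sqrt{j+1}\,\sum_{l\ge m}2^{-(l-m)/2}w_l . \]
The right side is square summable in $m$ by Young's inequality. This proves \eqref{dini}.
\end{proof}

Theorems~\ref{suff} and~\ref{nec} prove Theorem~\ref{main}. One consequence is that every diagonal of a diagonal operator gives a diagonal-to-diagonal result.

\begin{corollary}\label{trans}
If $A$ is self-adjoint and $\lambda\in\D(A)$, then $\D(\diag\lambda)\subseteq\D(A)$.
\end{corollary}

\begin{proof}
Let $\delta_1$ be admissible for $(A,\lambda)$, and $\delta_2$ for $(\diag\lambda,d)$. Then $\delta=\delta_1+\delta_2$ is a gap function for $(A,d)$. On an interval as in (I), the sequence $\lambda$ is locally finite, so both summands have integer slopes.

A zero of $\delta$ is a zero of both summands. There $\kappa_\pm$ is superadditive by \eqref{dini}, and we claim that $\kappa^0_\pm$ is subadditive. This is trivial unless $A$ has no spectrum immediately on that side and the capacity of $\delta_1$ there is finite. In that case $\delta_1$ is linear on that side by Lemma~\ref{local}(a), so $\lambda$ has no entries there. The limits in that lemma then add, which proves the claim. The two instances of (K) now combine to give (K) for $\delta$.
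\end{proof}

\section{Unbounded operators and $\D(A)$ convexity}

We now identify the gap function that has to be tested. The cuts below are a direct version of the pruning in \cite{BJ2}.

For $x\in\R$, let $x_*$ be the largest point of $\Sigma\cup\{-\infty\}$ not exceeding $x$. Whenever $\nu([x_*,x))<\infty$, put
\[ L(x)=\int_{[x_*,x)}(x-t)\,d\nu(t)-\int_{[x_*,x)}(x-t)\,d\mu(t). \]
Call $c\in\Sigma$ a \emph{lower cut} if every $c'\in\Sigma$ with $c'\le c$ is finite and satisfies
\[ \nu([c',c'+\epsilon))<\infty\ \text{ for some }\epsilon>0,\qquad \liminf_{x\uparrow c'}L(x)\le0 . \]
The lower cuts form a relatively open, well-ordered initial segment of $\Sigma$. In particular, they are countable. Define $\tilde L$ and \emph{upper cuts} by the mirror image. The points of $\Sigma$ that are not cuts form a compact subset $\Sigma_0$ of $[-\infty,\infty]$. If it is nonempty, let $a_0$ and $b_0$ be its least and greatest points.

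\begin{lemma}\label{cuts}
Let $A$ be bounded below, and let $\delta$ come from a decomposition. If $x_*$ is $-\infty$ or a lower cut, then
\[ \delta(x)=L(x)-k_-(c)(x-c)_+ , \]
where $c$ is the largest lower cut. The last term is omitted if there is no largest lower cut.
\end{lemma}

\begin{proof}
Below $\min\Sigma$ this is (R$_-$). So $\delta$ vanishes at the first lower cut, by lower semicontinuity. Suppose $\delta$ vanishes at a lower cut $c$, and let $c'$ be the next point of $\Sigma\cup\{\infty\}$. Summing $J_i$ over $d_i>c$ and using \eqref{ks} gives $\delta(x)=L(x)-k_-(c)(x-c)$ on $[c,c')$. If $c'$ is a lower cut, then
\[ 0\le\delta(c')\le\liminf_{x\uparrow c'}\delta(x)\le-k_-(c)(c'-c), \]
so $\delta(c')=k_-(c)=0$. A limit of zeros of $\delta$ is again a zero. Induction along the lower cuts finishes the proof.
\end{proof}

Suppose that $A$ is unbounded or that $a_0<b_0$. Define
\[ \hat\delta=L\ \text{ on }(-\infty,a_0),\qquad\hat\delta=\infty\ \text{ on }(a_0,b_0),\qquad\hat\delta=\tilde L\ \text{ on }(b_0,\infty). \]
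At finite endpoints put $\hat\delta(a_0)=\liminf_{x\uparrow a_0}L(x)$ and $\hat\delta(b_0)=\liminf_{x\downarrow b_0}\tilde L(x)$. Call the pair $(A,d)$ \emph{free} if $A$ is unbounded, or if $a_0<b_0$ and one of $\hat\delta(a_0)$, $\hat\delta(b_0)$ and $\sum\Lambda_{a_0yb_0}(d_i)$ is $+\infty$. The choice of $y\in(a_0,b_0)$ does not matter.

\begin{proposition}\label{hat}
If a free pair has a decomposition, then $\hat\delta$ is an admissible gap function.
\end{proposition}

\begin{proof}
Let $\delta$ come from the decomposition. By Lemma~\ref{cuts} and its mirror image, $\hat\delta\ge\delta$ and $\hat\delta$ is lower semicontinuous.

An instance of (R$_\pm$) or (T) with an infinite trace stays true when $\delta$ is increased. Consider (T) with a finite trace. Then $(x,z)\cap\Sigma=\emptyset$. If $[x,z]\subseteq[a_0,b_0]$, both sides are infinite for $\hat\delta$; this uses freeness when $x=a_0$ and $z=b_0$. If $z\le a_0$, then $\hat\delta-\delta$ is affine on $[x,z]$ by Lemma~\ref{cuts}. This includes the case $z=a_0$, because the finite trace makes $\delta$ continuous on $[x,z]$, by (T) and dominated convergence. Similarly, a finite trace in (R$_-$) forces $x\le\min\Sigma$ and makes $\delta$ left continuous at $x$, so $\hat\delta(x)=\delta(x)$. With the mirror images, this shows that $\hat\delta$ is a gap function.

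Condition (I) is clear from the formulas for $L$ and $\tilde L$. The zeros of $\hat\delta$ lie outside $(a_0,b_0)$, where the spectrum is countable. It remains to check the inequalities in (K), and by symmetry we consider a zero $c\le a_0$.

If $c\notin\Sigma$, the capacities are the absolute values of the two slopes, and their sum is $\nu\{c\}-\mu\{c\}$. If $c$ is a lower cut, then $\kappa_+(c)=\nu\{c\}-\mu\{c\}$. Also $\kappa^0_-(c)=0$, because the spectrum accumulates at $c$ from the left. In both cases (K) holds.

If $c=a_0$, then $\kappa_+(c)=\infty$, which gives the upper inequality. Since $c$ is not a cut, $\nu([c,c+\epsilon))=\infty$ for all $\epsilon>0$. So either $\nu\{c\}=\infty$ or $\kappa_+^0(c)=0$. Moreover, $\hat\delta(c)=0$ and Lemma~\ref{cuts} force $\hat\delta=\delta$ on $(-\infty,c]$. The lower inequality now follows from Lemma~\ref{decomp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
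Every diagonal has a decomposition. Conversely, suppose that $(A,d)$ has one. If $A$ is unbounded, the pair is free by definition. If $A$ is bounded with uncountable spectrum, then $\Sigma_0$ is uncountable, so $\Tr\Lambda_{a_0yb_0}(A)=\infty$. The pair is then free by (T) and $\hat\delta\ge\delta$. Proposition~\ref{hat} and Theorem~\ref{suff} give $d\in\D(A)$. Convexity follows by taking convex combinations of decompositions.
\end{proof}

Theorem~\ref{Kad} shows that some hypothesis is needed in Theorem~\ref{main2}. For a projection of infinite rank and corank, two diagonals consisting of zeros and ones can differ in exactly one place, and their midpoint is not a diagonal. Convexity for positive compact operators is treated in \cite{KW,LW,Z}.

\begin{corollary}
Let $\lambda$ be an unbounded real sequence, and let $Q$ be a doubly stochastic matrix for which each entry of $Q\lambda$ converges absolutely. Then $Q\lambda=Q'\lambda$ for some orthostochastic matrix $Q'$.
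\end{corollary}

\begin{proof}
Let $\nu_i$ place mass $Q_{ij}$ at $\lambda_j$ for each $j$. Apply Theorem~\ref{main2} to $\diag\lambda$ on real $\ell^2$.
\end{proof}

\begin{remark}\label{explicit}
For a free pair, $d\in\D(A)$ if and only if the single function $\hat\delta$ is an admissible gap function. For any other pair, the gap function of a realizing basis is determined by at most four numbers. Two are the nonnegative integers in Lemma~\ref{cuts} and its mirror image. They determine $\delta$ outside $[a_0,b_0]$, or everywhere if $\Sigma_0=\emptyset$. The other two are $\delta(a_0)$ and $\delta(b_0)$. They determine $\delta$ on $(a_0,b_0)$ through (T), whose right side is finite.
\end{remark}

\begin{example}
Let $A$ be bounded below with essential spectrum $[0,\infty)$, as for many Schr\"odinger operators. Then $a_0=0$, $b_0=\infty$, and $L(x)=\Tr(A-x)_--\sum(d_i-x)_-$ for $x<0$. Put $\sigma=\liminf_{x\uparrow0}L(x)$. Testing $\hat\delta$ shows that $d\in\D(A)$ if and only if:
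\begin{itemize}
\item[(i)] $L(x)\ge0$ for all $x<0$;
\item[(ii)] $\sigma+\sum(d_i)_+=\infty$;
\item[(iii)] if $\sigma=0$, then $\mu\{0\}\le\nu\{0\}$ and $\mu((-\infty,0])\le\nu((-\infty,0])$.
\end{itemize}
In particular, the diagonals of $-\Delta$ on $L^2(\R^n)$ are exactly the strictly positive nonsummable sequences.
\end{example}

\end{document}
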